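\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{condition*}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\lH}{\underline{H}}
\newcommand{\uH}{\overline{H}}
\newcommand{\uL}{\overline{L}}
\newcommand{\lR}{\underline{R}}

\title{A short proof of the H\"older regularity of moving averages with random Hurst exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

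\maketitle

\begin{abstract}
Loboda, Mies and Steland proved that the pointwise H\"older exponent of a multifractional It\^o moving average is bounded below by its continuous random Hurst function.
Their proof rests on a continuity criterion for random exponents.
We show that the classical Kolmogorov theorem suffices, once the process is multiplied by the indicator of a suitable event.
One argument gives all three assertions of their theorem, and extends the local bound to Hurst functions which are both random and discontinuous.
Short proofs of their continuity criterion and of their rescaling limit follow as by-products.
\end{abstract}

\section{Introduction}

A multifractional process is meant to have a roughness which can be prescribed as a function of time.
For a path $Y$, roughness at time $t$ is measured by the pointwise H\"older exponent
\[
	\alpha_t(Y)=\sup\Big\{\alpha : \lim_{h\to0}|h|^{-\alpha}\,|Y_{t+h}-Y_t|=0\Big\}.
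\]
The usual way to bound this exponent from below is Kolmogorov's continuity theorem.
Its input is an expectation and its output is a deterministic exponent, so at first sight it is of little use when the prescribed roughness is itself random.

Multifractional Brownian motion \cite{PLV} is obtained from fractional Brownian motion by using the Hurst parameter $H_t$ at time $t$.
Its paths inherit any roughness of the function $H$ \cite{Herbin}, and a random $H$ calls for a separate construction \cite{AT}.
Ayache, Esser and Hamonier \cite{AEH} proposed to attach the exponent to the integration variable instead.
This leads to the It\^o integral
\begin{align}
	K_t^H=\int_{-\infty}^t\sigma_s\Big[(t-s)_+^{H_s-\frac12}-(-s)_+^{H_s-\frac12}\Big]\,dW_s, \label{eqn:ito-mbm}
\end{align}
with adapted $H$ and $\sigma$, known as It\^o-mBm.
In \cite{AEH}, H\"older bounds are derived from a wavelet expansion, for $H>\frac12$ with H\"older paths of order above $\frac12$.
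Loboda, Mies and Steland \cite[Thm.~3.2]{LMS} removed both restrictions.
For a class of moving averages $X$ modelled on \eqref{eqn:ito-mbm}, and for $H$ with any deterministic modulus of continuity, they showed that
\begin{align}
	P\big(\alpha_t(X)\ge H_t\ \ \forall t\in(0,T)\big)=1. \label{eqn:LMS}
\end{align}
Their theorem also contains two weaker statements for discontinuous $H$.
The converse problem, to bound the oscillations from below at all times simultaneously, is treated by Ayache and Bouly \cite{AB}.

The proof in \cite{LMS} has two parts.
First, the dyadic chaining behind Kolmogorov's theorem is reworked for random exponents.
Second, moments of the ratios $(X_{t+h}-X_t)/h^{H_t}$ are estimated.
Since the denominator anticipates the integrand, $H_t$ has to be traded for an earlier value, and this is where the modulus of continuity enters.
The recent treatment of stable noise by Mies and Sikkens \cite{MS} follows the same plan.

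Our proof needs neither part.
It rests on the fact that Kolmogorov's theorem involves no filtration, so that it can be applied to $\ind_EX$ for an arbitrary event $E$.
We let $E$ be the event that, on a given interval, the quadratic variation of each increment $X_v-X_u$ is at most $n|v-u|^{2a}$.
A stopping time shows that $\ind_EX$ satisfies the classical moment condition with the deterministic exponent $a$.
Countably many such events suffice, and an elementary estimate of the kernel, made for fixed $\omega$, tells us which of them occur.
Continuity of $H$ plays no role.

The ingredients have precedents.
Stopping a martingale at a level of its quadratic variation is the device behind Lenglart's inequality \cite{Lenglart}.
Mytnik, Perkins and Sturm \cite{MPS} use small quadratic variation on an event, followed by chaining, to improve local H\"older bounds for stochastic heat equations.
Localizing Kolmogorov's argument is also familiar; see \cite{FLZ} for a recent instance.
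The division of the kernel into a recent and a distant past is taken from \cite{LMS}.
Our contribution is to combine these so that the random-exponent theorem reduces to the classical one.

Section \ref{sec:event} contains two short probabilistic lemmas, and Section \ref{sec:process} the kernel estimate and the main result, Theorem \ref{thm:main}.
Proofs are deferred to Section \ref{sec:proofs}.
The main result depends only on Lemmas \ref{lem:K}, \ref{lem:stop} and \ref{lem:kernel}.
Theorems \ref{thm:criterion}, \ref{thm:rescaling} and \ref{thm:sharp} are complements, which recover the other theorems of \cite{LMS} with the same tools.

\subsection*{Notation}
We set $x_+^\beta=x^\beta$ for $x>0$ and $x_+^\beta=0$ otherwise.
The letter $C$ stands for a finite deterministic constant, not necessarily the same at each occurrence.
Neighborhoods are relative to the index set of the process at hand, and $\Rightarrow$ means convergence in law.

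\section{H\"older continuity on an event}\label{sec:event}

We use two textbook results, see \cite[Thms.~3.23 and 17.7]{Kallenberg}.
The first is Kolmogorov's theorem.
If $Y$ is a random field on a compact cube $Q\subset\R^d$, and if for some $p,a>0$
\begin{align}
	\E|Y_\vs-Y_\vt|^p\le C\|\vs-\vt\|^{d+ap},\qquad \vs,\vt\in Q, \label{eqn:K}
\end{align}
then $Y$ has a modification whose paths are $\gamma$-H\"older on $Q$ for all $\gamma\in(0,a)$.
It is enough to check \eqref{eqn:K} for $\|\vs-\vt\|\le\epsilon$, as one sees by cutting a segment into a fixed number of equal pieces.
The second is the Burkholder--Davis--Gundy (BDG) inequality: for $p\geq1$ and progressively measurable $f$ with $\int_\R f_s^2\,ds<\infty$ a.s.,
\[
	\E\Big|\int_\R f_s\,dW_s\Big|^p\le C_p\,\E\Big(\int_\R f_s^2\,ds\Big)^{p/2}.
\]
Here and below, $(W_s)_{s\in\R}$ is a Brownian motion relative to a filtration $(\F_s)_{s\in\R}$ on $(\Omega,\F,P)$.
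Both results can be restricted to an arbitrary event $E\in\F$.

\begin{lemma}\label{lem:K}
Let $Y$ be a continuous random field on $Q$ such that $\ind_EY$ satisfies \eqref{eqn:K}.
Then, almost surely on $E$, the field $Y$ is $\gamma$-H\"older on $Q$ for all $\gamma\in(0,a)$.
\end{lemma}

\begin{lemma}\label{lem:stop}
Let $f$ and $p$ be as in the BDG inequality, and suppose that $\int_\R f_s^2\,ds\le\kappa$ on $E$, for a constant $\kappa>0$. Then
\[
	\E\Big[\ind_E\,\Big|\int_\R f_s\,dW_s\Big|^p\Big]\le C_p\,(2\kappa)^{p/2}.
\]
\end{lemma}

We shall not need the criterion for random exponents from \cite{LMS}, but it is itself a quick consequence of Lemma \ref{lem:K}.
To state it, let $D=[0,T]^d$, let $[\vs,\vt]$ be the axis-parallel box spanned by $\vs$ and $\vt$, and write $\underline a_B=\inf_{\vt\in B}a_\vt$.

\begin{theorem}[{\cite[Thm.~2.1]{LMS}}]\label{thm:criterion}
Let $Y$ and $a$ be random fields on $D$.
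Assume that $a$ is lower semicontinuous with values in $(0,1)$, that $\underline a_D>0$, and that $\underline a_B$ is measurable for closed $B$.
Suppose that, for some $p,\epsilon>0$,
\begin{align}
	\E\left|\frac{Y_\vs-Y_\vt}{\|\vs-\vt\|^{\underline a_{[\vs,\vt]}}}\right|^p\le C\|\vs-\vt\|^d,\qquad 0<\|\vs-\vt\|\le\epsilon. \label{eqn:criterion}
\end{align}
Then $Y$ has a continuous modification whose paths are $\gamma$-H\"older on $B$, simultaneously for all nonempty closed $B\subset D$ and all $\gamma<\underline a_B$.
\end{theorem}

\section{A multifractional moving average}\label{sec:process}

For each $t\ge0$, let $s\mapsto g_s(t)$ be progressively measurable, almost surely square integrable, and zero for $s>t$.
Our object is
\[
	X_t=\int_{-\infty}^t g_s(t)\,dW_s,\qquad t\ge0,
\]
under the following hypotheses from \cite{LMS}.

\begin{condition*}[A]
Each $g_s(\cdot)$ is differentiable to the right of $s$.
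For some adapted processes $H_s\in(0,1)$, $L_s\geq0$, $R_s>\frac12$, and all $t\ge0$,
\begin{align*}
	|g_s(t)|&\le L_s(t-s)^{H_s-\frac12}, && 0<t-s<1,\\
	|\partial_tg_s(t)|&\le L_s(t-s)^{H_s-\frac32}, && 0<t-s<1,\\
	|\partial_tg_s(t)|&\le L_s(t-s)^{-R_s}, && t-s\ge1.
\end{align*}
\end{condition*}

\begin{condition*}[B]
There are constants such that $0<\lH\le H_s\le\uH<1$, $L_s\le\uL$ and $R_s\ge\lR>\frac12$ for all $s\in\R$.
\end{condition*}

\begin{remark}
In \cite{LMS}, Condition (B) is written for nonnegative times, but it is applied to the entire past in the proof of Lemma 3.1 there.
Some control of the past is indispensable.
For example, take $g_s(t)=n^{-1}e^{-t}\sin(nt)$ for $s\in(-n-1,-n]$, $n\geq1$, and $g_s=0$ for $s>-1$.
Then (A) holds with $H\equiv\frac34$, $R\equiv1$ and $L_s=0$ for $s\ge0$, while $e^tX_t$ is a multiple of a Brownian bridge on $[0,\pi]$.
\end{remark}

The only computation we need is the following one, in which $\omega$ is fixed.

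\begin{lemma}\label{lem:kernel}
Assume (A) and (B).
Let $0\le u<v$ with $\delta=v-u\le\epsilon\le\frac12$, and put $\Delta_s=g_s(v)-g_s(u)$. Then
\begin{align}
	\int_{-\infty}^{u-\epsilon}\Delta_s^2\,ds\le \uL^2\Big(\epsilon^{-3}+\frac1{2\lR-1}\Big)\,\delta^2. \label{eqn:far}
\end{align}
If $a\in(0,1)$ and $H\ge a$ on $[u-\epsilon,v]$, then also
\begin{align}
	\int_{u-\epsilon}^{v}\Delta_s^2\,ds\le\frac{5\uL^2}{a(1-a)}\,\delta^{2a}. \label{eqn:near}
\end{align}
\end{lemma}

Let $H_t^*=\lim_{\epsilon\downarrow0}\inf_{|s-t|<\epsilon}H_s$ be the lower semicontinuous envelope of $H$.

\begin{theorem}[Regularity]\label{thm:main}
Assume (A) and (B).
Then $X$ has a continuous modification with the following property: for every $t\ge0$ and every $\gamma\in(0,H_t^*)$, the path is $\gamma$-H\"older on a neighborhood of $t$.
In particular,
\begin{align}
	P\big(\alpha_t(X)\ge H_t^*\ \ \forall t>0\big)=1. \label{eqn:main}
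\end{align}
\end{theorem}

This contains the three assertions of \cite[Thm.~3.2]{LMS}.
If $H$ is continuous on $[0,\infty)$, then $H_t^*=H_t$ for $t>0$, and we obtain \eqref{eqn:LMS}, which is the first.
The second is the bound $\alpha_t(X)\ge\lH$ for arbitrary $H$, and follows from $H^*_t\ge\lH$.
The third is \eqref{eqn:main} for deterministic $H$.
For random discontinuous $H$, Theorem \ref{thm:main} says more.
If $H$ jumps from $\frac14$ to $\frac34$ at a stopping time, it gives the exponent $\frac34$ at all later times, whereas the second assertion gives $\frac14$.

From now on $X$ is the continuous modification.
For the bound to be attained, the kernel must really be of the size allowed by (A).
We take two more hypotheses from \cite{LMS}, omitting from (A*) a bound on the derivative which we do not use.

\begin{condition*}[C]
For an increasing deterministic function $w$ with $w(0+)=0$, almost surely $|H_s-H_r|\le w(|s-r|)$ for all $r,s\ge0$.
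\end{condition*}

\begin{condition*}[A*]
For some $\rho>0$ and some continuous adapted $\sigma$ with $|\sigma_s|\le L_s$,
\[
	\big|g_s(t)-\sigma_s(t-s)^{H_s-\frac12}\big|\le L_s(t-s)^{H_s-\frac12+\rho},\qquad t\geq 0,\quad 0<t-s<1.
\]
\end{condition*}

Write $k_H(r,z)=(r-z)_+^{H-1/2}-(-z)_+^{H-1/2}$ for the kernel of fractional Brownian motion.

\begin{theorem}[{\cite[Thm.~3.3]{LMS}}]\label{thm:rescaling}
Assume (A), (A*), (B) and (C), with $w(\epsilon)\log\epsilon\to0$ as $\epsilon\downarrow0$.
Fix $t>0$, an interval $I=[-K,K]$, and a bounded $\F_{t-}$-measurable variable $Z$.
Then, as $h\downarrow0$,
\[
	\Big(\big(h^{-H_t}(X_{t+hr}-X_t)\big)_{r\in I},\,Z\Big)\Rightarrow
	\Big(\Big(\sigma_t\int_\R k_{H_t}(r,z)\,d\tilde W_z\Big)_{r\in I},\,Z\Big)
\]
in $C(I)\times\R$, with a Brownian motion $\tilde W$ independent of $\F_{t-}$.
\end{theorem}

The last statement is \cite[Thm.~3.4]{LMS}, with the hypothesis $\sigma_t\neq0$ added.
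A hypothesis of this kind is necessary, since $g\equiv0$ meets all the other conditions.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:rescaling}, suppose that $P(\sigma_t\ne0)=1$ for all $t>0$.
Then $P(\alpha_t(X)=H_t)=1$ for each $t>0$.
Moreover, almost surely,
\[
	\sup\{\gamma: X\text{ is $\gamma$-H\"older on }[u,v]\}=\min_{s\in[u,v]}H_s\qquad\text{for all }0<u<v.
\]
The value $u=0$ may be included if $H$ is continuous at $0$ from both sides.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection*{Proofs of Section \ref{sec:event}}

\begin{proof}[Proof of Lemma \ref{lem:K}]
The field $\ind_EY$ is continuous, hence indistinguishable from the H\"older modification given by Kolmogorov's theorem.
On $E$ it equals $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stop}]
Put $M_r=\int_{-\infty}^rf_s\,dW_s$, and let $\tau$ be the first time at which $\int_{-\infty}^rf_s^2\,ds$ reaches $2\kappa$.
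On $E$ we have $\tau=\infty$, so $\ind_E|M_\infty|\le|M_\tau|$.
The BDG inequality for $f_s\ind_{s\le\tau}$ gives $\E|M_\tau|^p\le C_p(2\kappa)^{p/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We may take $\epsilon\le1$.
For a cube $Q\subset D$ with vertices in $T\Q^d$ and a rational $c>0$, let $E(Q,c)=\{\underline a_Q\ge c\}$.
By \eqref{eqn:criterion},
\[
	\E\big[\ind_{E(Q,c)}|Y_\vs-Y_\vt|^p\big]\le C\|\vs-\vt\|^{d+cp},\qquad \vs,\vt\in Q,\quad \|\vs-\vt\|\le\epsilon.
\]
The events $E_n=E(D,1/n)$ increase to $\Omega$, and each $\ind_{E_n}Y$ has a continuous modification $Y^n$.
Setting $\tilde Y=Y^n$ on $E_n\setminus E_{n-1}$, with $E_0=\emptyset$, gives a continuous modification of $Y$.
Apply Lemma \ref{lem:K} to $\tilde Y$ for each of the countably many pairs $(Q,c)$, and set $\tilde Y=0$ on the union of the exceptional null sets.

Now fix $\omega$, a closed set $B$, and $\gamma<c<\underline a_B$ with $c>0$ rational.
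By lower semicontinuity, each point of $B$ has a neighborhood $Q$ as above with $\omega\in E(Q,c)$.
Thus $\tilde Y$ is bounded and locally $\gamma$-H\"older on the compact set $B$, and therefore $\gamma$-H\"older on $B$.
\end{proof}

\subsection*{Proofs of Section \ref{sec:process}}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For $x=u-s>0$, the mean value theorem gives $|\Delta_s|\le\delta\sup_{r\in[u,v]}|\partial_rg_s(r)|$, where $x\le r-s\le x+\delta$.
Hence, by (A) and (B),
\[
	|\Delta_s|\le\uL\,\delta\cdot
	\begin{cases}
		x^{-\lR}, & x\ge1,\\
		\epsilon^{-3/2}, & \epsilon\le x<1,\\
		x^{a-3/2}, & \delta\le x<\epsilon\ \text{ and }H_s\ge a.
	\end{cases}
\]
Integrating the squares of the first two bounds gives \eqref{eqn:far}.
The third range contributes at most $\uL^2\delta^{2a}/(2-2a)$ to \eqref{eqn:near}.
On the remaining range $u-\delta<s<v$ we use $\Delta_s^2\le2g_s(v)^2+2g_s(u)^2$, which contributes at most
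\[
	2\uL^2\int_0^{2\delta}y^{2a-1}\,dy+2\uL^2\int_0^{\delta}y^{2a-1}\,dy\le\frac{5\uL^2}{a}\,\delta^{2a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $V(u,v)=\int_\R(g_s(v)-g_s(u))^2\,ds$.

\underline{Step (i): a continuous modification.}
Lemma \ref{lem:kernel} with $a=\lH$ and $\epsilon=\frac12$ gives $V(u,v)\le C|v-u|^{2\lH}$ for $|v-u|\le\frac12$.
By the BDG inequality with $p>1/\lH$ and Kolmogorov's theorem, we may take $X$ continuous on $[0,\infty)$.

\underline{Step (ii): countably many events.}
For a compact interval $J\subset[0,\infty)$ with rational endpoints, a rational $a\in(0,1)$, and $n\in\N$, let
\[
	E=E(J,a,n)=\big\{V(u,v)\le n|v-u|^{2a}\ \text{ for all }u,v\in J\big\}.
\]
This is an event: $g_s(\cdot)$ is continuous away from $s$, so by Fatou's lemma it suffices to consider rational $u,v$.
Lemma \ref{lem:stop} gives, for every $p\ge1$,
\[
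	\E\big[\ind_E|X_v-X_u|^p\big]\le C_p(2n)^{p/2}\,|v-u|^{ap},\qquad u,v\in J.
\]
For $p>1/a$ this is \eqref{eqn:K} for $\ind_EX$, with $a-1/p$ in place of $a$.
Let $p\to\infty$ through the integers.
By Lemma \ref{lem:K}, almost surely on $E$, the path of $X$ is $\gamma$-H\"older on $J$ for all $\gamma\in(0,a)$.
Setting $X=0$ on a single null set, we make this true everywhere on $E$, for all triples $(J,a,n)$.

\underline{Step (iii): a fixed path.}
Fix $\omega$, $t\ge0$, and $0<\gamma<a<H_t^*$ with $a$ rational.
Choose $\epsilon\in(0,\frac12]$ such that $H\ge a$ on $[t-2\epsilon,t+\epsilon]$, and a neighborhood $J$ of $t$ as in Step (ii), of length at most $\epsilon$.
Lemma \ref{lem:kernel} applies to all $u<v$ in $J$.
Since $\delta^2\le\delta^{2a}$, it shows that $\omega\in E(J,a,n)$ for large $n$.
Hence $X$ is $\gamma$-H\"older on $J$, and in particular $\alpha_t(X)\ge\gamma$.
\end{proof}

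\begin{remark}
The bounds in (B) may depend on $\omega$, because only Step (i) used that they are deterministic.
To adapt that step on $[0,T]$, let $E_n$ be the event that $V(u,v)\le n|v-u|^{2/n}$ for all $u,v\in[0,T]$ with $|v-u|\le\frac12$.
These events increase to $\Omega$ by Lemma \ref{lem:kernel}.
By Lemma \ref{lem:stop}, each $\ind_{E_n}X$ has a continuous modification, and these can be pasted together as in the proof of Theorem \ref{thm:criterion}.
\end{remark}

The next proof keeps two ideas of \cite{LMS}: cutting the integral at $t-h^q$, and conditioning on the past of that time.
Their three successive approximations of the kernel are replaced by one use of dominated convergence.
We also need the tightness form of Kolmogorov's theorem \cite[Cor.~16.9]{Kallenberg}: continuous processes on $I$ which vanish at $0$ and satisfy \eqref{eqn:K} with common constants form a tight family in $C(I)$.

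\begin{proof}[Proof of Theorem \ref{thm:rescaling}]
Put $\epsilon=h^{(1-\uH)/2}$, $\theta=t-\epsilon$ and $\eta=H_\theta$.
Let $h$ be so small that $4Kh\le\epsilon\le\frac14$ and $3\epsilon<t$.
Constants below do not depend on $h$.
Since $w(4\epsilon)\log h\to0$, we have, uniformly in $\omega$ outside a null set,
\begin{align}
	\sup_{|s-t|\le3\epsilon}\big|h^{H_s-\eta}-1\big|\to0. \label{eqn:freeze}
\end{align}

\underline{Step (i): tightness.}
Write $X_{t+hr}-X_t=D_h(r)+N_h(r)$, where $D_h$ is the integral over $s\le\theta$ and $N_h$ the integral over $s>\theta$.
Take $r<r'$ in $I$, and let $u=t+hr$ and $v=t+hr'$.
Then $v-u\le\epsilon/2$ and $u-2\epsilon\le\theta\le u-\epsilon/2$.
Apply \eqref{eqn:far} with $\epsilon/2$ in place of $\epsilon$, and \eqref{eqn:near} with $2\epsilon$ and $a=\min_{|s-t|\le3\epsilon}H_s$.
Using $h^{2-2\uH}=\epsilon^4$ and \eqref{eqn:freeze}, we get
\[
	h^{-2\uH}\int_{-\infty}^\theta\Delta_s^2\,ds\le C\epsilon\,(r'-r)^2,\qquad
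	h^{-2\eta}\int_\theta^v\Delta_s^2\,ds\le C(r'-r)^{2\lH}.
\]
The factor $h^{-\eta}$ is $\F_\theta$-measurable, so it can be moved inside the integral defining $N_h$.
By the BDG inequality, $h^{-\uH}D_h$ and $h^{-\eta}N_h$ have continuous modifications which are tight in $C(I)$.
The former tends to zero in $L^2$ for each $r$, hence uniformly in probability.
As $h^{-H_t}\le h^{-\uH}$ and $h^{\eta-H_t}\to1$, it remains to find the finite-dimensional limits of $(h^{-\eta}N_h,Z)$.

\underline{Step (ii): freezing the kernel.}
For $z\ge-\epsilon/h$ let $W^h_z=h^{-1/2}(W_{t+hz}-W_\theta)$, a Brownian motion independent of $\F_\theta$.
Fix $r\in I$, and define
\begin{align*}
	f_h(z)&=h^{\frac12-\eta}\big[g_{t+hz}(t+hr)-g_{t+hz}(t)\big]\,\ind_{z>-\epsilon/h},\\
	\tilde f_h(z)&=\sigma_\theta\,k_\eta(r,z)\,\ind_{z>-\epsilon/h}.
\end{align*}
Then $h^{-\eta}N_h(r)=\int f_h\,dW^h$, and we set $G_h(r)=\int\tilde f_h\,dW^h$.
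By (A*), \eqref{eqn:freeze} and the continuity of $\sigma$ and $H$, both kernels converge to $\sigma_tk_{H_t}(r,z)$ for $z\notin\{0,r\}$.
Both vanish for $z>K$.
All time lags in $f_h$ are less than $1$, so (A), (B), \eqref{eqn:freeze} and the mean value theorem bound both kernels in absolute value by
\[
	\begin{cases}
		C\big[(r-z)_+^{\lH-\frac12}+(-z)_+^{\lH-\frac12}\big], & -K-1\le z\le K,\quad z\notin\{0,r\},\\[2pt]
		C\,(|z|-K)^{\uH-\frac32}, & z<-K-1.
	\end{cases}
\]
This bound is deterministic and square integrable.
By It\^o's isometry and dominated convergence, $h^{-\eta}N_h(r)-G_h(r)\to0$ in $L^2$.

\underline{Step (iii): the limit.}
Given $\F_\theta$, the vector $\mathbf G_h=(G_h(r_j))_{j\le m}$ is centered Gaussian.
By the same domination, its conditional covariance matrix $\Sigma_h$ converges almost surely to the matrix $\Sigma$ with entries $\sigma_t^2\int k_{H_t}(r_j,z)\,k_{H_t}(r_l,z)\,dz$.
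By martingale convergence, $Z_h=\E(Z\mid\F_\theta)\to Z$ in $L^1$.
Hence, for $\lambda\in\R^m$ and $\mu\in\R$,
\[
	\E\,e^{i\lambda^\top\mathbf G_h+i\mu Z}
	=\E\,e^{-\frac12\lambda^\top\Sigma_h\lambda+i\mu Z_h}+o(1)
	\longrightarrow\E\,e^{-\frac12\lambda^\top\Sigma\lambda+i\mu Z}.
\]
Since $\sigma_t$, $H_t$ and $Z$ are $\F_{t-}$-measurable, this is the characteristic function of the asserted limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:rescaling}, the variables $U_n=n^{H_t}(X_{t+1/n}-X_t)$ converge in law to a variable $U$ which is conditionally Gaussian with positive variance.
On the event $\{\alpha_t(X)>H_t\}$ they tend to zero.
Thus, for each $c>0$,
\[
	P(\alpha_t(X)>H_t)\le\liminf_{n\to\infty}P(|U_n|\le c)\le P(|U|\le c),
\]
and the right-hand side vanishes as $c\downarrow0$.
With Theorem \ref{thm:main}, this gives $\alpha_t(X)=H_t$ almost surely.

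This equality holds at all positive rational $t$ simultaneously.
If $X$ is $\gamma$-H\"older on $[u,v]$, then $\gamma\le H_t$ for each rational $t\in(u,v)$, and so $\gamma\le\min_{[u,v]}H$ by continuity.
Conversely, Theorem \ref{thm:main} and compactness show that $X$ is $\gamma$-H\"older on $[u,v]$ for every $\gamma<\min_{[u,v]}H$.
\end{proof}

\end{document}
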